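\documentclass{article}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}

\begin{document}

\title{A short proof that reconstructing 3-colored grids\\
from their projections is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of coloring a grid when the number of cells of each
color is prescribed in every row and every column. With two colors it is
solvable in polynomial time. D\"urr, Gui\~nez and Matamala proved that with
three colors it is NP-hard. We give a much simpler proof of their theorem.
The only gadget is a single row, the instance is a stack of such rows, and
correctness follows from computing one weighted sum in two ways. The proof
also shows that the problem stays NP-hard when no column uses more than two
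of the three colors.
\end{abstract}

\section{Introduction}

Discrete tomography asks how to recover a finite structure from counts taken
along lines. If the structure is a crystal with several kinds of atoms, and
the lines are horizontal and vertical, this becomes a question about
coloring a grid.

Formally, let $\cal C$ be a set of $k$ colors. An instance of the
\textsc{$k$-color Tomography Problem} consists of vectors
$r^c\in\mathbb N^m$ and $s^c\in\mathbb N^n$ for $c\in\cal C$, called the
\emph{projections}, such that for all $i$, $j$ and $c$
\begin{align}\label{eq:sums}
  \sum_c r^c_i&=n, & \sum_c s^c_j&=m, & \sum_i r^c_i&=\sum_j s^c_j.
\end{align}
A \emph{solution} is a coloring of the $m\times n$ grid in which each color
$c$ occurs $r^c_i$ times in row $i$ and $s^c_j$ times in column $j$. We have
to decide whether the instance is \emph{feasible}, that is, whether it has a
solution.

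The case of two colors is classical and takes polynomial time~\cite{Ryser}.
NP-hardness was established for seven colors by Gardner, Gritzmann and
Prangenberg~\cite{GGP}, for four by Chobak and D\"urr~\cite{CD}, and finally
for three by D\"urr, Gui\~nez and Matamala~\cite{DGM}. The proof
in~\cite{DGM}, the simplest that we know of, follows~\cite{CD} and reduces
from \textsc{Vertex Cover}. It passes a candidate cover along a chain of
gadgets, each of which tests one edge. The gadgets are held in place by
monochromatic frames and linked by translators. The candidate may change on
the way, so Ryser's characterization is used to show that it moves
monotonically in the dominance order. A bound on the depth of this order then
gives a stretch of the chain on which it is constant.

Our proof needs none of these steps. We represent a triple of integers with
sum zero by one row, which can be \emph{on} or \emph{off}, and the columns
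count how often each integer is used by the rows that are on. This expresses
\textsc{Numerical 3-Dimensional Matching} directly. Sections~\ref{sec:gadget}
and~\ref{sec:reduction} contain the whole proof. Section~\ref{sec:related}
shows that one extra paragraph suffices to start from Karp's original
\textsc{3-Dimensional Matching} instead.

Two ingredients come from earlier work. The first is to add a forced
configuration to the prescribed counts, and to prove by a linear weight that
it is forced. We take this from the hardness proof for degree sequences of
hypergraphs by Deza, Levin, Meesum and Onn~\cite{DLMO}, which also starts
from triples with sum zero. Arguments of this kind appeared earlier in
three-dimensional tomography~\cite{FLRS,BDG}. The second is the use of
two-colored blocks that leave a choice only along a staircase; the gadget
of~\cite{DGM} contains two of them. What we add is a cyclic arrangement of
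three blocks, which makes the three choices in a row agree.

Throughout, the colors red, green and yellow are numbered $0,1,2$, and
arithmetic on ${\cal C}=\{0,1,2\}$ is modulo $3$.

\section{The gadget}\label{sec:gadget}

Fix an interval of integers $J=\{-L,\ldots,L\}$. We index the columns by the
pairs $(c,j)\in{\cal C}\times J$, and call the columns with first coordinate
$c$ the \emph{block}~$c$. A colored row is \emph{proper} if, for every $c$,
it uses only the colors $c$ and $c+1$ in block $c$. We identify a proper row
with a vector $x\in\{0,1\}^{{\cal C}\times J}$, where $x_{c,j}=1$ if cell
$(c,j)$ has color $c$, and $x_{c,j}=0$ if it has color $c+1$. The cells of
color $c$ are the ones of block $c$ and the zeros of block $c-1$, so their
number is
\begin{equation}\label{eq:count}
  N_c(x)=|J|+\sum_j x_{c,j}-\sum_j x_{c-1,j}.
\end{equation}
For any integer vector $x$ indexed by the columns, we call the three numbers
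$\sum_j x_{c,j}$ its \emph{block sums}, and we define its \emph{weight} as
\[
  w(x)=\sum_{c,j} j\,x_{c,j}.
\]

The gadget depends on a triple $t=(t_0,t_1,t_2)\in J^3$ with
$t_0+t_1+t_2=0$. We call the three cells $(c,t_c)$ its \emph{pivots}, and
define vectors $a$ and $e$ by
\begin{align*}
  a_{c,j}&=\begin{cases}1&\text{if } j<t_c\\ 0&\text{otherwise,}\end{cases}
  &
  e_{c,j}&=\begin{cases}1&\text{if } j=t_c\\ 0&\text{otherwise.}\end{cases}
\end{align*}
The \emph{off row} is $a$ and the \emph{on row} is $a+e$, see
Figure~\ref{fig:gadget}.

\begin{figure}[htb]
\centering
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{r|ccccc|ccccc|ccccc|}
 &\multicolumn{5}{c|}{block 0}&\multicolumn{5}{c|}{block 1}
 &\multicolumn{5}{c|}{block 2}\\
 $j$&$-2$&$-1$&0&1&2&$-2$&$-1$&0&1&2&$-2$&$-1$&0&1&2\\ \hline
 \rule{0pt}{14pt}off&R&R&R&\fbox{G}&G&G&\fbox{Y}&Y&Y&Y&Y&Y&\fbox{R}&R&R\\
 \rule{0pt}{14pt}on &R&R&R&\fbox{R}&G&G&\fbox{G}&Y&Y&Y&Y&Y&\fbox{Y}&R&R
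\end{tabular}
\caption{The two states of the gadget for $L=2$ and $t=(1,-1,0)$. Switching
it on permutes the colors of the three pivots, which are boxed.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
  The rows $a$ and $a+e$ have the same color counts and the same weight.
  Every other proper row with these color counts has larger weight.
\end{lemma}
\begin{myproof}
  Let $x$ be a proper row and let $d=x-a$. By~(\ref{eq:count}), $x$ has the
  same color counts as $a$ if and only if the three block sums of $d$ are
  equal. The block sums of $e$ are all $1$, and $w(e)=t_0+t_1+t_2=0$. This
  gives the first claim.

  Now suppose that all block sums of $d$ equal $\delta$. Then
  $\sum_{c,j}t_c\,d_{c,j}=\delta(t_0+t_1+t_2)=0$, and hence
  \[
    w(x)-w(a)=\sum_{c,j}(j-t_c)\,d_{c,j}.
  \]
  For $j<t_c$ we have $a_{c,j}=1$ and so $d_{c,j}\le0$. For $j>t_c$ we have
  $a_{c,j}=0$ and so $d_{c,j}\ge0$. Thus no term is negative, and the sum is
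  positive unless $d$ vanishes outside the pivots. In that case
  $x=a+\delta e$, and $\delta\in\{0,1\}$ because it is the entry of $x$ at a
  pivot.
\end{myproof}

\section{The reduction}\label{sec:reduction}

We state the problem from which we reduce with its candidate triples listed
explicitly.

\vspace{.2cm}
\textsc{Triple Selection Problem}
\begin{itemize}
\item[] \textbf{Input:} an interval $J=\{-L,\ldots,L\}$, a list
  $t^1,\ldots,t^m\in J^3$ of triples with sum zero (repetitions are allowed),
  and a table of demands $h\in\mathbb N^{{\cal C}\times J}$, written out in
  full.
\item[] \textbf{Output:} a set $S\subseteq\{1,\ldots,m\}$ such that
  $|\{i\in S: t^i_c=j\}|=h_{c,j}$ for all $c$ and $j$.
\end{itemize}
\vspace{.2cm}

Deciding whether $S$ exists is NP-hard, since this contains
\textsc{Numerical 3-Dimensional Matching}. In that problem we have three
lists of $q$ positive integers and a target $B$. We must split the $3q$ items
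into $q$ triples of sum $B$, each having one item from every list. It is
NP-complete even if the numbers are written in unary~\cite[problem
SP16]{GJ}. To put it in the form above, subtract $B$ from the items of the
last list, let $L$ be the largest absolute value of an item, and let
$h_{c,j}$ be the multiplicity of $j$ in list $c$. Write down one triple for
each of the at most $q^3$ ways to choose an item from every list with sum
zero. Every valid splitting is then a solution $S$. Conversely, a solution $S$
uses each value in coordinate $c$ exactly as often as it occurs in list $c$,
so the items can be distributed among its triples.

Now consider an instance of \textsc{Triple Selection}, and let $a^i,e^i$ be
the vectors of the gadget for $t^i$. The requirement on $S$ reads
$\sum_{i\in S}e^i=h$. Every $e^i$ has weight $0$ and block sums $1$, so a
solution can exist only if
\begin{equation}\label{eq:necessary}
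  w(h)=0,\qquad \text{the block sums of $h$ are equal},\qquad
  h\le\sum_{i=1}^m e^i \ \text{ entrywise}.
\end{equation}
If one of these conditions fails, we output a fixed infeasible instance: a
$2\times2$ grid whose first row and column must be red and whose second row
and column must be green.

Otherwise let $g=h+\sum_{i=1}^m a^i$. The grid has one row for each of the
$m$ triples and one column for each pair $(c,j)$, and its projections are
\begin{align*}
  r^c_i&=N_c(a^i), &
  s^c_{(c,j)}&=g_{c,j}, &
  s^{c+1}_{(c,j)}&=m-g_{c,j}, &
  s^{c+2}_{(c,j)}&=0.
\end{align*}
These numbers can be computed in polynomial time. They are non-negative,
because $0\le g\le\sum_i(a^i+e^i)$ and each $a^i+e^i$ is a $0/1$ vector. The
first two equations of~(\ref{eq:sums}) are immediate. For the third, the
columns ask in total for $m|J|+\sum_j g_{c,j}-\sum_j g_{c-1,j}$ cells of
color $c$. The block sums of $h$ cancel in this expression, which leaves
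$\sum_i N_c(a^i)$.

\begin{theorem}\label{thm:equivalence}
  The solutions of this tomography instance are exactly the grids obtained
  from a solution $S$ of the selection instance by switching the rows in $S$
  on and the other rows off.
\end{theorem}
\begin{myproof}
  A coloring meets the column projections if and only if its rows
  $x^1,\ldots,x^m$ are proper and $\sum_i x^i=g$.

  Suppose first that $\sum_{i\in S}e^i=h$. Put $x^i=a^i+e^i$ for $i\in S$ and
  $x^i=a^i$ otherwise. These rows add up to $g$, and they have the required
  color counts by Lemma~\ref{lem:gadget}.

  Conversely, let $x^1,\ldots,x^m$ be the rows of any solution.
  Lemma~\ref{lem:gadget} gives $w(x^i)\ge w(a^i)$ for every $i$. On the other
  hand, since $w(h)=0$,
  \[
    \sum_i w(x^i)=w(g)=\sum_i w(a^i).
  \]
  So equality holds for every $i$, and by the same lemma every row is on or
  off. The set $S$ of rows that are on satisfies
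  $\sum_{i\in S}e^i=g-\sum_i a^i=h$.
\end{myproof}

In particular one instance is feasible if and only if the other is. As a
proposed coloring can be checked in polynomial time, we obtain the theorem
of~\cite{DGM}, with an additional restriction on the columns.

\begin{theorem}\label{thm:main}
  The \textsc{3-color Tomography Problem} is NP-complete, even if in every
  column at most two colors have a non-zero projection.
\end{theorem}

The same follows for every $k>3$ by giving the extra colors zero projections.

\section{Related problems}\label{sec:related}

\subsection{3-dimensional matching}

Theorem~\ref{thm:main} does not depend on the strong NP-hardness of a number
problem. Here is a direct derivation from \textsc{3-Dimensional Matching},
which Karp proved NP-complete~\cite{Karp}. Its input is a set of $p$
\emph{hyperedges} $(\alpha,\beta,\gamma)$, which are triples of integers with
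$1\le\alpha\le q<\beta\le2q<\gamma\le3q$. We look for a \emph{perfect
matching}, a set of hyperedges that contains each of $1,\ldots,3q$ exactly
once. We may assume $p\ge q$. We use the familiar cycle with two states
(compare~\cite[Theorem~3.2]{GJ}), drawn on the integer line.

\begin{lemma}\label{lem:matching}
  There is a polynomial time reduction from \textsc{3-Dimensional Matching}
  to \textsc{Triple Selection} that preserves the number of solutions.
\end{lemma}
\begin{myproof}
  We build a directed graph whose vertices are integers. For the $\ell$-th
  hyperedge $(\alpha,\beta,\gamma)$, take the cycle
  \[
    0\to\alpha\to\alpha+\beta\to\alpha+\beta+\gamma\to\beta+\gamma
     \to\beta\to0,
  \]
  shift it by $7q\ell$, and put a loop at each of its vertices. Since
  $0<\alpha<\beta<\alpha+\beta<\beta+\gamma<\alpha+\beta+\gamma\le6q$, all
  $6p$ vertices are distinct. Call $v-u$ the \emph{length} of an arc $u\to v$.
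  The arcs of this cycle have the six lengths $\pm\alpha,\pm\beta,\pm\gamma$,
  and the loops have length $0$.

  Let $L=7q(p+1)$, and list the triple $(u,-v,v-u)$ for every arc $u\to v$,
  including the loops. Set
  \[
    h_{0,v}=h_{1,-v}=1 \text{ for every vertex } v,\qquad
    h_{2,j}=1 \text{ for } 1\le|j|\le3q,\qquad
    h_{2,0}=6(p-q),
  \]
  and let all other demands be zero.

  The demands for $c=0,1$ say that exactly one selected arc leaves each
  vertex and exactly one enters it. If the cycle arc entering $v$ is
  selected, then the loop at $v$ is not, and so the cycle arc leaving $v$ is.
  Hence these demands are met if and only if, for each hyperedge, we select
  either just its cycle or just its six loops. The demands on the non-zero
  lengths then say exactly that the hyperedges whose cycles are selected form
  a perfect matching. A perfect matching has $q$ hyperedges, so the demand for
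  $6(p-q)$ loops is met automatically.
\end{myproof}

\subsection{Counting the solutions}

Theorem~\ref{thm:equivalence} gives a bijection between solutions. Together
with Lemma~\ref{lem:matching}, it turns an instance of
\textsc{3-Dimensional Matching} into a tomography instance with exactly one
solution for each perfect matching. Counting these matchings is
\#P-hard~\cite{Bosboom}, and therefore so is counting the 3-colored grids
with given projections.

\end{document}
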